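# A short proof that request-response games have optimal finite-state strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horn, Thomas, Wallmeier and Zimmermann proved that request-response games have computable finite-state strategies that minimize the long-run average penalty for waiting. We give a short proof that needs neither Dickson's lemma nor any surgery on strategies. We let the waiting-time counters saturate at a cap, and observe that a simple cycle of small mean cost cannot contain a saturated state. When the penalty is the waiting time itself, the proof also lowers the known time and memory bounds from doubly to singly exponential, and shows that the threshold problem is EXPTIME-complete.

## 1. The theorem

An *arena* $A$ is a finite directed graph $(V,E)$ in which every vertex has a successor and belongs to Player 0 or Player 1. A *play* is an infinite path $\rho=v_0v_1\cdots$, where the owner of $v_n$ chooses $v_{n+1}$. A *strategy*, always for Player 0, chooses a successor after each finite path ending in one of her vertices. It is *positional* if the choice depends only on the current vertex. It is *finite-state* if the choice depends only on the current vertex and the state of a finite automaton reading the path.

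A *request-response game* consists of an arena with $s$ vertices and $k\ge1$ pairs $(Q_j,P_j)$ of vertex sets. A play is *winning* if, for each $j$, every visit to $Q_j$ is answered by a simultaneous or later visit to $P_j$. A strategy is winning from $v$ if all plays from $v$ consistent with it are winning. Let $W$ be the set of vertices from which Player 0 has a winning strategy.

The *waiting times* $t^{(n)}\in\mathbb N^k$ along a play are defined by $t^{(-1)}=0$ and $t^{(n)}=\delta(t^{(n-1)},v_n)$, where

$$
\delta(t,v)_j=\begin{cases}0&\text{if } v\in P_j,\text{ or if } t_j=0\text{ and }v\notin Q_j,\\ t_j+1&\text{otherwise.}\end{cases}
$$

Thus $t^{(n)}_j$ is the age of the oldest open request of type $j$. In a winning play, each waiting time is zero infinitely often. In a losing play, some waiting time tends to infinity.

Fix nondecreasing unbounded *penalty functions* $f_1,\dots,f_k:\mathbb N\to\mathbb N$. Algorithms are assumed able to evaluate them. Define

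$$
c(t)=\sum_{j=1}^k f_j(t_j),\qquad
\operatorname{val}(\rho)=\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}c(t^{(i)}),\qquad
\operatorname{val}(\sigma,v)=\sup_\rho\operatorname{val}(\rho),
$$

where the supremum is over the plays from $v$ consistent with $\sigma$. Losing plays have value $\infty$. Hence a strategy with finite value from $v$ is winning from $v$.

**Theorem 1.** *In every request-response game, one can compute a finite-state strategy $\sigma$ that is winning from every vertex of $W$ and satisfies*
$$\operatorname{val}(\sigma,v)\le\operatorname{val}(\sigma',v)$$
*for every strategy $\sigma'$ and every vertex $v$.*

### Previous work

Wallmeier, Hütten and Thomas [8] solved request-response games in exponential time, without regard to the value. Chatterjee, Henzinger and Horn [2] showed that deciding whether $v\in W$ is EXPTIME-complete and that winning can require exponential memory.

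Theorem 1, for strictly increasing penalties, is the main result of Horn, Thomas, Wallmeier and Zimmermann [7, Theorem 3]. Their proof simplifies and corrects the one in [6], and is the simplest earlier proof I know. Later work on maximal response cost [9] and average response time [3] concerns different measures. The proof in [7] has four steps:

1. Bound the optimal value from above.
2. Prove a quantitative Dickson lemma for sequences of waiting-time vectors.
3. Cut loops out of the tree of an arbitrary strategy of small value. Repeat this infinitely often, for each $j$ in turn, and show that the limit is a strategy with bounded waiting times and no larger value.
4. Solve a mean-payoff game that tracks the waiting times and moves to an expensive sink when they exceed the bound.

For $f_j(t)=t$, this takes doubly exponential time and memory. Czerwiński, Gogacz and Kopczyński [4] showed that the bound in step 2 is necessarily doubly exponential. The exact complexity of computing optimal strategies is left open in [7, Section 6].

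### What is new

The proof below replaces steps 2 and 3, which form the technical core of [7], by a count of the cheap states on a cycle (Lemma 3).

This is possible because we change step 4. A sink restricts Player 0, so one must show that every good strategy, however much memory it uses, can be repaired to avoid it. We instead let a counter *stay at its cap* until it is reset. This only undercharges Player 0, so the finite game immediately gives a lower bound for all strategies. It remains to examine one positional strategy and show that it is undercharged only finitely often on each play.

The same proof gives singly exponential bounds and EXPTIME-completeness for $f_j(t)=t$ (Corollary 5).

Step 1 and the use of a mean-payoff game with counters come from [7]; we reprove what we need. Counting low-cost configurations to control cycles also appears in work of Bouyer, Hofman, Markey, Randour and Zimmermann on average-energy games [1], where it is combined with an analysis of pushdown games.

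### The one external tool

Like [7], we use the classical theorem on finite mean-payoff games. Suppose the vertices of a finite arena carry weights in $\mathbb N$. For a play $\eta$, let $\operatorname{mp}(\eta)$ be the limit superior of the average weights of its prefixes.

**Mean-payoff theorem** (Ehrenfeucht and Mycielski [5]; Zwick and Paterson [10]). *There are a positional strategy $\pi$ and rational numbers $\nu(x)$ such that, for every vertex $x$:*

- **(a)** *every play $\eta$ from $x$ consistent with $\pi$ has $\operatorname{mp}(\eta)\le\nu(x)$;*
- **(b)** *every strategy admits a consistent play $\eta$ from $x$ with $\operatorname{mp}(\eta)\ge\nu(x)$.*

*Both $\pi$ and $\nu$ are computable in time polynomial in the size of the arena and the largest weight.*

The theorem is usually stated with edge weights. To obtain this form, give each edge the weight of its source.

## 2. The proof

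### Capping the counters

For $N\ge1$, write $t\wedge N$ for the vector with entries $\min(t_j,N)$. The arena $A_N$ has vertex set $V\times\{0,\dots,N\}^k$, and we call its vertices *states*. The state $(v,t)$ has the same owner as $v$, has weight $c(t)$, and has an edge to $(v',\delta(t,v')\wedge N)$ for each $(v,v')\in E$. It is *saturated* if $t_j=N$ for some $j$.

Capping preserves whether a counter is zero, so $\delta(t\wedge N,v)\wedge N=\delta(t,v)\wedge N$. Hence the plays $\rho$ of $A$ from $v$ correspond bijectively to the plays $\hat\rho$ of $A_N$ from $\hat v=(v,\delta(0,v))$, by

$$\hat\rho_n=(v_n,\;t^{(n)}\wedge N).$$

Strategies transfer in both directions along this correspondence. In particular, a positional strategy in $A_N$ gives a finite-state strategy in $A$ whose memory is the capped vector. Since the $f_j$ are nondecreasing,

$$\operatorname{mp}(\hat\rho)\le\operatorname{val}(\rho). \tag{1}$$

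At an unsaturated state, the counters are the true waiting times. So *equality holds in (1) if $\hat\rho$ visits saturated states only finitely often.*

### An upper bound on the value

Put $m=s2^k$ and $U=\sum_j f_j(km)$. The next lemma is the bound of [7, Corollary 1]. We prove it by the standard round-robin argument.

**Lemma 2.** *From every $v\in W$, some strategy has value at most $U$.*

*Proof.* We work in $A_1$, which has $m$ states. Let $F_j$ be the set of states with $t_j=0$. Let $X$ be the set of states from which Player 0 can force infinitely many visits to each of $F_1,\dots,F_k$. Then $\hat v\in X$. This objective ignores finite prefixes, so a strategy achieving it never leaves $X$. Hence, for each $j$ and from each state of $X$, she can force a later visit to $Z_j=X\cap F_j$.

She can do so within $m$ moves. Indeed, let $Y_0=\emptyset$, and let $Y_{i+1}$ be the set of states from which she can force the next state into $Z_j\cup Y_i$. From $Y_i$ she can force a later visit to $Z_j$ within $i$ moves. The sets $Y_i$ increase, so $Y_{m+1}=Y_m$. From outside $Y_m$, Player 1 can therefore keep all later states outside $Z_j\cup Y_m$. Thus $X\subseteq Y_m$.

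Starting from $\hat v$, let her force visits to $Z_1,\dots,Z_k,Z_1,\dots$ in cyclic order, each within $m$ moves. Every waiting time is then zero at least once every $km$ moves, and so never exceeds $km$. Hence $c(t^{(n)})\le U$ for all $n$. ∎

### Choosing the cap

Let

$$K=s\cdot\bigl|\{t\in\mathbb N^k: c(t)<U\}\bigr|.$$

This number is finite and computable, because the $f_j$ are nondecreasing and unbounded. *However large $N$ is, at most $K$ states of $A_N$ have weight below $U$.* From now on, let $N\ge 1$ be least such that

$$f_j(N)>(K+1)U\qquad\text{for all } j.$$

**Lemma 3.** *Every simple cycle of $A_N$ through a saturated state has mean weight greater than $U$.*

*Proof.* Sum $c(t)-U$ over the states $(v,t)$ of the cycle. The saturated state contributes more than $KU$. Since the cycle is simple, at most $K$ terms are negative, and each is at least $-U$. So the sum is positive. ∎

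### Proof of Theorem 1

Compute $\pi$ and $\nu$ for $A_N$ by the mean-payoff theorem. Let $\sigma$ be the finite-state strategy in $A$ given by $\pi$. Fix a vertex $v$. By (b) and (1),

$$\nu(\hat v)\le\operatorname{val}(\sigma',v)\qquad\text{for every strategy }\sigma'. \tag{2}$$

**Case 1: $\nu(\hat v)>U$.** By (2) and Lemma 2, $v\notin W$. Every strategy then has value $\infty$ from $v$, and there is nothing to prove.

**Case 2: $\nu(\hat v)\le U$.** Let $\rho$ be a play from $v$ consistent with $\sigma$. We claim that

$$\hat\rho\text{ visits each saturated state at most once.} \tag{3}$$

Let $H$ be the graph obtained from $A_N$ by keeping, at each state of Player 0, only the edge chosen by $\pi$. The infinite paths of $H$ are exactly the plays consistent with $\pi$.

Suppose $\hat\rho$ visits a saturated state $x$ twice. Then $H$ contains a nonempty closed walk through $x$, and a shortest such walk is a simple cycle. Follow $\hat\rho$ to $x$ and then repeat this cycle forever. The resulting play starts at $\hat v$ and is consistent with $\pi$. By Lemma 3, its mean payoff exceeds $U\ge\nu(\hat v)$. This contradicts (a) and proves (3).

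There are finitely many saturated states, so (3) gives equality in (1). By (a),

$$\operatorname{val}(\rho)=\operatorname{mp}(\hat\rho)\le\nu(\hat v).$$

Therefore $\operatorname{val}(\sigma,v)\le\nu(\hat v)$. This is finite, so $\sigma$ is winning from $v$. By (2), it is optimal from $v$. ∎

## 3. Quantitative consequences

The proof identifies the optimal value from $v$: it is $\nu(\hat v)$ if $\nu(\hat v)\le U$, and $\infty$ otherwise. Bounded waiting times, which are the main intermediate goal in [7], now follow as a consequence.

**Corollary 4.** *The optimal strategy $\sigma$ has $(N+1)^k$ memory states. On every play from $W$ consistent with $\sigma$, all waiting times are less than $N+s(N+1)^{k-1}$, and from some point on they are less than $N$.*

*Proof.* The memory is $\{0,\dots,N\}^k$. Exactly $s(N+1)^{k-1}$ states have their $j$-th counter equal to $N$. By (3), there are at most that many positions $n$ with $t^{(n)}_j\ge N$. A waiting time grows by at most one per move, so both bounds follow. ∎

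**Corollary 5.** *Let $f_j(t)=t$ for all $j$.*

1. *An optimal strategy and all optimal values are computable in time $2^{O(k^2(k+\log s))}$. The memory and the waiting times of this strategy from $W$ obey the same bound.*
2. *Given a game, a vertex $v$ and a rational $q$ in binary, it is EXPTIME-complete to decide whether some strategy has value at most $q$ from $v$.*

*Proof.* Here $U=k^2s2^k$ and $K\le sU^k$, so

$$N=(K+1)U+1=2^{O(k(k+\log s))}.$$

The arena $A_N$ has $s(N+1)^k=2^{O(k^2(k+\log s))}$ states and weights at most $kN$. The mean-payoff theorem and Corollary 4 give part 1, and hence membership in EXPTIME.

For hardness, recall that the optimal value is at most $U$ on $W$ and infinite elsewhere. The number $U$ has polynomially many bits. Taking $q=U$ thus reduces the EXPTIME-hard problem of deciding $v\in W$ [2] to the threshold problem. ∎

Corollary 5 does not conflict with [4]. That lower bound concerns the length of non-dominating sequences of vectors. It limits the method based on Dickson's lemma, but does not show that an optimal strategy must wait so long.

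For general penalties, both our bound on the waiting times and that of [7] depend on the $f_j$, and we do not claim that ours is always smaller. Ours remains singly exponential whenever the $f_j$ are strictly increasing and bounded by a fixed polynomial. In that case $U=2^{O(k+\log s)}$, and $f_j(t)\ge t$ gives $K\le sU^k$ and $N\le(K+1)U+1$ as before.
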